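\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\vn}{\vec{\mathbf n}}
\newcommand{\mR}{\mathcal R}
\newcommand{\mH}{\mathcal H}
\newcommand{\proba}{\mathbb P}
\newcommand{\mean}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\blocks}{\mathrel{\triangleright}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\IRV}{\mathrm{IRV}}
\newcommand{\Run}{\mathrm{Run}}

\title{Beyond Super Condorcet Winners:\\ IRV Does Not Minimize Limit Coalitional Manipulability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{limit immunity} of a voting rule: the probability, under Impartial Culture with a large electorate, that no coalition can manipulate it.
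De Panafieu, Durand and Perarnau [2026] computed this quantity for Instant-Runoff Voting (IRV) and proved that it is positive for every number $m$ of candidates.
They asked whether IRV is optimal among anonymous and neutral rules, in the sense of Kim and Roush [1996].
We show that the answer is negative for every $m\ge3$, and that the gap is exponential in~$m$.
The limit immunity of IRV is $e^{-\Theta(m)}$, whereas an explicit Condorcet-consistent rule has limit immunity $\Omega(m^{-5})$.
Since no rule satisfying the majority criterion exceeds $O(\sqrt{\ln m}/m)$, the optimum in that class is $m^{-\Theta(1)}$.
All our rules are obtained from acyclic \emph{blocking relations}, which generalize the mechanism behind Super Condorcet Winners.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A profile is \emph{coalitionally manipulable} (CM) when some voters can change their ballots and obtain a winner whom each of them likes better.
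No reasonable rule avoids such profiles altogether \cite{gibbard,satterthwaite}, so one compares rules by how often they occur.
The standard benchmark is \emph{Impartial Culture}, where voters draw independent uniform rankings.

This benchmark is severe.
Kim and Roush \cite{kimroush} proved that the CM rate of many classical rules tends to~$1$ as the electorate grows.
Lepelley and Valognes \cite{lepelley} showed that Instant-Runoff Voting (IRV) escapes this fate with three candidates.
De Panafieu, Durand and Perarnau \cite{source} extended this to any number of candidates.
They proved that, in the limit, IRV is immune to manipulation exactly when there is a \emph{Super Condorcet Winner}, a notion due to Durand \cite{durand25}, and that this event has positive probability.

Their paper ends with a question.
Kim and Roush had introduced the least limit CM rate achievable by anonymous and neutral rules, which may be left undefined on a vanishing proportion of profiles.
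Does IRV attain it, and if not, which rules do better?

\subsection{Contributions}

We state our results in terms of the \emph{limit immunity}, which is one minus the limit CM rate.

First, IRV is not optimal for any $m\geq3$.
For each such $m$, we construct a Condorcet-consistent rule in the class of Kim and Roush whose limit immunity is strictly larger (Theorems~\ref{thm:four} and~\ref{thm:three}).

Second, we find the order of decay of the limit immunity of IRV, which was known only to be positive and to tend to zero.
It is $e^{-\Theta(m)}$ (Theorem~\ref{thm:irv}).

Third, this exponential decay can be avoided.
We define the \emph{Run rule}, a Condorcet-consistent rule with limit immunity $\Omega(m^{-5})$ (Theorem~\ref{thm:run}).
Combined with the classical bound given by Condorcet winners, this shows that the best limit immunity under the majority criterion is $m^{-\Theta(1)}$ (Corollary~\ref{cor:main}).

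\subsection{Related Work}

The closest work is \cite{source}, whose formula for IRV we use as a black box.
Durand \cite{durand25,durand26} compares the standard rules under a perturbation of Impartial Culture, by means of several strengthened Condorcet notions.
His thesis \cite{durand15} also studies rules of minimal manipulability for small numbers of voters and candidates.
To our knowledge, no rule in the class of Kim and Roush was known to improve on IRV in the limit considered here.

Our constructions abstract Durand's proof that a Super Condorcet Winner protects IRV \cite{durand25}.
The pairwise form of that argument also underlies the \emph{resistant set}, proposed informally by Munsterhjelm \cite{resistant}.
Electing an undefeated candidate in an acyclic part of the majority relation is a familiar device, used for instance by Split Cycle \cite{splitcycle}.

The upper bound in Corollary~\ref{cor:main} is not new in substance.
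It combines the fact that majoritarian rules are manipulable when every candidate loses some pairwise contest (see \cite{dmn}) with May's formula for the probability of a Condorcet winner \cite{may}.
See \cite{caizergues,pittel,sauermann} for recent work on that probability.
The level-by-level union bound in the proof of Theorem~\ref{thm:run} is borrowed from the analysis of the generalized random energy model \cite{derrida}.

\subsection{Limitations}

We do not determine the optimal rule, nor the exact exponent, which we only locate between $1$ and~$5$.
Our polynomial upper bound assumes the majority criterion, and we do not know whether it holds without it.
For small $m$ we prove a strict improvement over IRV but do not quantify it.
Finally, our rules are designed to settle an extremal question, and we make no claim about their computational cost or their suitability for real elections.

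\subsection{Roadmap}

Section~\ref{sec:framework} fixes notation and Section~\ref{sec:blocking} introduces blocking relations.
Section~\ref{sec:fixed} improves on IRV for each number of candidates.
Section~\ref{sec:many} studies the dependence on~$m$, and Section~\ref{sec:future} lists open problems.

\section{Framework}\label{sec:framework}

There are $n$ voters and $m\ge3$ candidates, forming the set $[m]$.
Let $\mR$ be the set of rankings, and $\mR_{c\succ d}$ the set of those placing $c$ above~$d$.
We write $c\succ B$ when $c$ is above every member of $B$, and $c\succeq S$ when $c$ is the highest member of~$S$.

A \emph{profile} is a vector $\vn=(n_r)_{r\in\mR}$ of nonnegative integers with sum~$n$.
A \emph{voting rule} $f$ assigns a candidate to every profile, so anonymity is built in.
The rule is CM in $\vn$ if there is a profile $\vn'$ with $n$ voters such that $f(\vn')\neq f(\vn)$ and every ranking $r$ with $n'_r<n_r$ places $f(\vn')$ above $f(\vn)$.
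With $\proba_{n,m}$ denoting Impartial Culture, the \emph{limit immunity} of $f$ is
\[
\Imm_m(f)=\liminf_{n\to\infty}\proba_{n,m}(f\text{ is not CM}).
\]

We call $f$ \emph{admissible} if it commutes with all permutations of the candidates on a set of profiles whose probability tends to~$1$.
This is the class of Kim and Roush as recalled in \cite{source}, with the convention that the remaining profiles are also assigned a winner, which manipulators may exploit.
A rule satisfies the \emph{majority criterion} if it elects any candidate ranked first by more than $n/2$ voters.
It is \emph{Condorcet-consistent} if it elects any candidate who beats every opponent by a strict majority.
The second property implies the first.

\paragraph{Deviations.}
The \emph{deviation} of a profile is the vector $z=(n_r-n/m!)_{r\in\mR}$.
It lies in the hyperplane $\mH=\{z\in\mathbb R^{\mR}:\sum_r z_r=0\}$.
For a function $\varphi$ on $\mR$, put $z(\varphi)=\sum_r\varphi(r)z_r$.
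We identify events with their indicators, so that for example $z(c\succeq S)$ is the plurality score of $c$ within $S$, minus $n/|S|$.
A candidate $c$ is a \emph{Super Condorcet Winner} (SCW) when $z$ belongs to the open cone
\[
K_c=\{z\in\mH: z(c\succeq S)>0\text{ for all }S\ni c\text{ with }|S|\ge2\}.
\]

\paragraph{Gaussian limit.}
Generate a uniform ranking by sorting independent uniform variables $U_1,\dots,U_m\in[0,1]$ in decreasing order.
Let $W$ be the centered Gaussian process, indexed linearly by square-integrable functions of $(U_1,\dots,U_m)$, with
$\Cov(W(\varphi),W(\psi))=\Cov(\varphi,\psi)$.
By the central limit theorem, $z/\sqrt n$ converges in law to $(W(\one_r))_{r\in\mR}$.
We denote this limit law by~$\gamma$.
Up to scaling, it is the law of independent standard normal variables conditioned to have sum zero, so it has a positive density on~$\mH$.

The main result of \cite{source} (Theorem~2 and Corollary~1 there) states that, for any tie-breaking rule,
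\begin{equation}\label{eq:source}
\Imm_m(\IRV)=\lim_{n\to\infty}\proba_{n,m}(\IRV\text{ is not CM})=m\,\gamma(K_c).
\end{equation}

We use two standard tail bounds for a standard normal variable $\xi$.
For $t\ge0$ we have $\proba(\xi>t)\le\frac12e^{-t^2/2}$, and for $t\geq 1$ we have $\proba(\xi>t)\ge e^{-t^2/2}/(6t)$.

\section{Blocking Relations}\label{sec:blocking}

When $c$ wins, a coalition acting for $d$ cannot remove any ballot in $\mR_{c\succ d}$.
It is therefore enough that these ballots alone disqualify~$d$.
The only obstacle is that some candidate must remain eligible in every profile.

A \emph{blocking relation} specifies, for all distinct $c,d$, an open cone of vectors $z\in\mH$ at which we say that $c$ \emph{blocks} $d$, written $c\blocks d$.
It must commute with permutations of the candidates and satisfy three conditions.
\begin{description}
\item[Persistence.] If $c\blocks d$ at $z$, and $z'\in\mH$ satisfies $z'_r\ge z_r$ for all $r\in\mR_{c\succ d}$, then $c\blocks d$ at~$z'$.
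\item[Majority.] If $c\blocks d$ at $z$, then $z(c\succ d)>0$.
\item[Acyclicity.] At no $z\in\mH$ is there a cycle $c_1\blocks c_2\blocks\cdots\blocks c_k\blocks c_1$.
\end{description}

The associated rule $f_{\blocks}$ elects the Condorcet winner if there is one.
Otherwise it elects the unblocked candidate with the highest plurality score, breaking ties by a fixed order.
An unblocked candidate exists by acyclicity.
Let $\Omega_c\subseteq\mH$ be the open cone on which $c$ blocks all other candidates.

\begin{lemma}\label{lem:blocking}
For every blocking relation, $f_{\blocks}$ is admissible and Condorcet-consistent.
It is not CM in any profile whose deviation lies in some $\Omega_c$.
Consequently, $\Imm_m(f_{\blocks})\ge m\,\gamma(\Omega_c)$.
\end{lemma}

\begin{proof}
The fixed order is used only when two plurality scores coincide, which has vanishing probability.
So the rule is admissible, and it is Condorcet-consistent by definition.
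A Condorcet winner is unblocked by the majority condition, hence the winner is unblocked in every profile.

If the deviation of $\vn$ lies in $\Omega_c$, then $c$ wins.
A manipulation $\vn'$ electing $d\ne c$ would satisfy $n'_r\ge n_r$ on $\mR_{c\succ d}$.
By persistence, $d$ would be blocked in $\vn'$, which is impossible.

The cones $\Omega_c$ are open, disjoint by acyclicity, and of equal measure by symmetry.
The last claim follows from the central limit theorem and the portmanteau theorem.
\end{proof}

For example, let $c\blocks d$ when $z(c\succeq S)>0$ for every $S\supseteq\{c,d\}$.
This relation is acyclic because
\begin{equation}\label{eq:partition}
\sum_{c\in S}z(c\succeq S)=0\qquad\text{for every nonempty }S\subseteq[m],
\end{equation}
and it has $\Omega_c=K_c$.
In view of \eqref{eq:source}, it suffices to find a blocking relation with $\gamma(\Omega_c)>\gamma(K_c)$ in order to beat IRV.

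\section{Improving on IRV for Every Number of Candidates}\label{sec:fixed}

Throughout this section, $P_c=z(c\succeq[m])$ denotes the deviation of the plurality score of~$c$.
These numbers sum to zero.

\subsection{Four or More Candidates}

With at least four candidates, the SCW condition for $S=[m]$ can be relaxed at no cost.
The reason is that a candidate with few first choices has few ballots to transfer, and this constrains the scores of the others.

\begin{theorem}\label{thm:four}
For every $m\ge4$, there is an admissible Condorcet-consistent rule $f$ that is immune to coalitional manipulation in every profile with an SCW and satisfies $\Imm_m(f)>\Imm_m(\IRV)$.
\end{theorem}

\begin{proof}
Let $P_{ca}=z(c\text{ is first and }a\text{ is second})$.
Declare $c\blocks d$ when both of the following hold:
\begin{itemize}
\item[(a)] $z(c\succeq S)>0$ for every $S$ with $\{c,d\}\subseteq S\subsetneq[m]$;
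\item[(b)] either $P_c>0$, or $(m-1)P_c-P_{ca}>0$ for at least two candidates $a\ne c$.
\end{itemize}
Each linear form involved has nonnegative coefficients and is supported on $\mR_{c\succ d}$, which gives persistence.
The majority condition is the case $S=\{c,d\}$ of~(a).

\textbf{Acyclicity.}
By (a) and \eqref{eq:partition}, a cycle must pass through all candidates.
Choose $c$ minimizing $P_c$, and write $P_c=-\delta$ with $\delta\geq0$.
Since $c$ blocks its successor on the cycle, (b) provides two candidates $a$ with $P_{ca}<-(m-1)\delta$.
At least one of them has a successor different from~$c$.
For this $a$, condition (a) applies to $S=[m]\setminus\{c\}$ and reads $P_a+P_{ca}>0$.
Thus $P_a>(m-1)\delta$.
But $P_a=-\sum_{b\neq a}P_b\le(m-1)\delta$, a contradiction.

\textbf{Strict gain.}
Clearly $K_c\subseteq\Omega_c$.
We exhibit a point of $\Omega_c$ with $P_c<0$.
Take three rankings with $c$ first and with distinct second choices, and give them the values $-m$, $-m$ and $2m-1$.
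For each $a\ne c$, give the value $2$ to one ranking beginning with $a\succ c$.
Give the value $3-2m$ to one ranking with $c$ last, and $0$ to all other rankings.

This vector lies in $\mH$, has $P_c=-1$, and satisfies~(b).
If $c\in S$ and $2\le|S|<m$, then $z(c\succeq S)=-1+2(m-|S|)>0$, so (a) holds for every~$d$.
Hence the open set $\Omega_c\cap\{P_c<0\}$ is nonempty.
It is disjoint from $K_c$, so $\gamma(\Omega_c)>\gamma(K_c)$.
Lemma~\ref{lem:blocking} and \eqref{eq:source} finish the proof.
\end{proof}

\subsection{Three Candidates}

For $m=3$, condition (b) reduces to $P_c>0$ and yields nothing new.
We instead tilt the boundary of $K_c$, giving up some profiles in exchange for slightly more likely ones.

Write $z_{abc}$ for the coordinate of the ranking $a\succ b\succ c$, and let $x^+=\max(x,0)$.
For a pair $(c,d)$ with third candidate $a$, the three coordinates in $\mR_{c\succ d}$ are
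\[
s=z_{cad},\qquad p=z_{cda},\qquad q=z_{acd},
\]
and $P_c=s+p$.
Fix $\kappa=1/50$ and $\eta\in(0,1/2]$.
Declare $c\blocks d$ when $P_c+q>0$ and at least one of the following holds:
\begin{align}
&P_c>\eta\bigl((1+\kappa)p^+-q^+\bigr),\label{eq:tilt}\\
&s>0\quad\text{and}\quad P_c+\kappa s>0.\label{eq:side}
\end{align}

\begin{lemma}\label{lem:three}
For every $\eta\in(0,1/2]$, this is a blocking relation.
\end{lemma}

\begin{proof}
Since $\eta(1+\kappa)\le1$, all conditions are preserved when $s$, $p$ or $q$ increases.
The inequality $P_c+q>0$ is the majority condition, and it excludes cycles of length two.

Suppose that $1\blocks2\blocks3\blocks1$.
Let $s_i,p_i,q_i$ be the coordinates for the edge leaving $i$, with indices modulo~$3$.
Then $q_i=p_{i-1}$.
Note that if an edge satisfies \eqref{eq:side} and has $p_i\ge0$, then $P_i>p_i$, so it also satisfies \eqref{eq:tilt}.

If all three edges satisfied \eqref{eq:tilt}, summing would give $0>\eta\kappa\sum_ip_i^+$, which is false.
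We may therefore assume that edge~$1$ satisfies \eqref{eq:side} and that $p_1<0$.
The majority condition on edge~$2$ gives $P_2>-p_1>0$.
Hence
\[
P_3=-P_1-P_2<-P_1+p_1=-s_1<0.
\]
In the same way, the majority condition on edge~$1$ gives $P_2<-s_3$, so $s_3<0$.
Edge~$3$ must then satisfy \eqref{eq:tilt}, which implies $\eta p_2^+>-P_3>0$.

In particular $p_2>0$, so edge~$2$ satisfies \eqref{eq:tilt}.
As $p_1^+=0$, we obtain $P_2>\eta(1+\kappa)p_2>-(1+\kappa)P_3$.
Therefore
\[
P_1=-P_2-P_3<\kappa P_3<-\kappa s_1,
\]
contradicting \eqref{eq:side} on edge~$1$.
\end{proof}

\begin{theorem}\label{thm:three}
For $m=3$ and all sufficiently small $\eta>0$, the rule $f$ associated with this relation satisfies $\Imm_3(f)>\Imm_3(\IRV)$.
\end{theorem}

\begin{proof}
Fix $c$, with opponents $d$ and $a$, and use the variables
\[
P=P_c,\qquad D=\tfrac12(z_{cda}-z_{cad}),\qquad q=z_{acd},\qquad q'=z_{dca}.
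\]
They form a nondegenerate Gaussian vector under~$\gamma$.
The triple $(s,p,q)$ equals $(P/2-D,\,P/2+D,\,q)$ for the pair $(c,d)$, and $(P/2+D,\,P/2-D,\,q')$ for the pair $(c,a)$.
Moreover, $K_c=\{P>0,\ P+q>0,\ P+q'>0\}$.

\textbf{First-order variation.}
If $P>2\eta|D|$, then \eqref{eq:tilt} holds for both pairs.
If $P<-2\eta(|q|+|q'|)$, then \eqref{eq:tilt} fails for both pairs, and \eqref{eq:side} fails for at least one, since the two values of $s$ sum to $P<0$.
So $\Omega_c$ and $K_c$ can differ only where
\begin{equation}\label{eq:layer}
|P|\le2\eta\,(|D|+|q|+|q'|).
\end{equation}

Substitute $P=\eta t$, fix $(t,D,q,q')$ with $D>0$, and let $\eta\to0$.
Outside a null set, the conditions behave as follows.
The two majority conditions become $q>0$ and $q'>0$.
The pair $(c,a)$ satisfies \eqref{eq:side}.
The pair $(c,d)$ violates \eqref{eq:side}, and for it \eqref{eq:tilt} becomes $t>(1+\kappa)D-q$.
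For $K_c$, the corresponding condition is $t>0$.
The case $D<0$ is symmetric, with $q'$ in place of~$q$.

The bound \eqref{eq:layer} and the Gaussian decay of the density justify dominated convergence.
Integrating over $t$, we get
\begin{equation}\label{eq:derivative}
\lim_{\eta\to0}\frac{\gamma(\Omega_c)-\gamma(K_c)}{\eta}
=g(0)\;\mean\Bigl[\bigl(q-(1+\kappa)|D|\bigr)\one_{q>0,\,q'>0}\Bigm|P=0\Bigr],
\end{equation}
where $g$ is the density of~$P$.

\textbf{Sign of the variation.}
Since the sets are cones, we may scale $\gamma$ to be the law of six standard normal variables conditioned to sum to zero.
Given $P=0$, the variable $D$ is centered with variance $1/2$ and independent of $(q,q')$, so $\mean|D|=1/\sqrt\pi$.
The variables $q$ and $q'$ are centered, with variance $\sigma^2=3/4$ and correlation $\rho=-1/3$.
The bivariate orthant formulas give
\[
\proba(q>0,q'>0)=\frac{\arccos(-\rho)}{2\pi},\qquad
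\mean[q\,\one_{q>0,\,q'>0}]=\frac{\sigma(1+\rho)}{2\sqrt{2\pi}}.
\]
The expectation in \eqref{eq:derivative} is therefore
\[
\frac1{2\sqrt{6\pi}}-\frac{51}{50}\cdot\frac{\arccos(1/3)}{2\pi^{3/2}}>0.1151-0.1128>0.
\]
We conclude by Lemmas~\ref{lem:blocking} and~\ref{lem:three} and by \eqref{eq:source}.
\end{proof}

\section{Limit Immunity with Many Candidates}\label{sec:many}

We now let $m$ grow, after taking the limit in~$n$.
Section~\ref{sec:irv} shows that IRV is immune only with exponentially small probability.
Sections~\ref{sec:rundef} and~\ref{sec:runproba} construct and analyze a rule with polynomial immunity, and Section~\ref{sec:optimal} compares it with the best possible.

\subsection{IRV: Exponential Decay}\label{sec:irv}

\begin{theorem}\label{thm:irv}
There is an absolute constant $C$ such that, for every $m\ge3$,
\[
e^{-Cm}\le\Imm_m(\IRV)\le2m\,e^{-m/60}.
\]
\end{theorem}

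\begin{proof}
By \eqref{eq:source}, we must estimate $\gamma(K_c)$, the probability that $W(c\succ B)>0$ for every nonempty set $B$ of opponents.
Note that $\Var W(c\succ B)\le1/(|B|+1)$.

\textbf{Upper bound.}
We search for a violating set by keeping, in each of many pairs, the opponent that would transfer more ballots to~$c$.
Form $h=\lfloor(m-1)/2\rfloor$ disjoint pairs $(a_i,b_i)$ of opponents, and let
\[
D_i=W(a_i\text{ first},\,c\text{ second})-W(b_i\text{ first},\,c\text{ second}).
\]
These variables are independent, with variance $v=2/(m(m-1))$.
For $\varepsilon\in\{\pm1\}^h$, let $B_\varepsilon$ be obtained from the set of all opponents by deleting $a_i$ when $\varepsilon_i=1$ and $b_i$ when $\varepsilon_i=-1$.
Then $\Cov(W(c\succ B_\varepsilon),D_i)=\varepsilon_iv/2$.
Hence
\[
W(c\succ B_\varepsilon)=\frac12\sum_{i=1}^h\varepsilon_iD_i+Y_\varepsilon,
\]
where the family $(Y_\varepsilon)$ is independent of $(D_i)$ and $\Var Y_\varepsilon\le1/(m-h)\le2/m$.

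Condition on $(D_i)$ and take $\varepsilon_i=-\operatorname{sign}D_i$.
On $K_c$ we must have $Y_\varepsilon>\frac12\sum_i|D_i|$.
Chernoff's bound with parameter $m/8$, together with $v\geq2/m^2$, gives
\[
\gamma(K_c)\le e^{m/64}\bigl(\mean\,e^{-\alpha|\xi|}\bigr)^h,\qquad\alpha=\sqrt2/16,
\]
with $\xi$ standard normal.
From $e^{-t}\le1-t+t^2/2$ for $t\ge0$, we get
$\mean\,e^{-\alpha|\xi|}\le\exp(-\alpha\sqrt{2/\pi}+\alpha^2/2)\le e^{-0.066}$.
Since $h\ge m/2-1$, it follows that $\gamma(K_c)\le2e^{-m/60}$.

\textbf{Lower bound.}
Let $u=\sum_{l=1}^mU_c^{\,l}$ and $\xi=W(u)/\sqrt{\Var u}$.
We have $\Var u\le\sum_{l,l'}1/(l+l'+1)\le2m$.
If $|B|=k\geq1$, then $c\succ B$ has conditional probability $U_c^k$ given $U_c$, so
\[
\Cov(\one_{c\succ B},u)=\sum_{l=1}^m\frac{kl}{(k+1)(l+1)(k+l+1)}
\ge\frac14\ln\Bigl(1+\frac m{3k}\Bigr).
\]
Thus $W(c\succ B)=\alpha_k\xi+Y_B$, where $\alpha_k\ge\ln(1+m/(3k))/(4\sqrt{2m})$, the family $(Y_B)$ is independent of $\xi$, and $\Var Y_B\le1/k$.

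There are at most $(em/k)^k$ sets of size~$k$.
By a union bound, with probability at least $1-\frac12\sum_{k\ge1}2^{-k}=\frac12$, every $B$ satisfies $Y_B\ge-\sqrt{2\ln(2em/|B|)}$.
The constant
\[
L=\sup_{y\ge1}\frac{\sqrt{2\ln(2ey)}}{\ln(1+y/3)}
\]
is finite.
On the previous event, $\xi>4L\sqrt{2m}$ makes all the $W(c\succ B)$ positive.
Hence $\gamma(K_c)\ge\frac12\proba(\xi>4L\sqrt{2m})\ge e^{-Cm}$ for a suitable~$C$.
\end{proof}

\subsection{The Run Rule: Definition}\label{sec:rundef}

The SCW condition excludes a cycle by assigning each voter to her favorite candidate on that cycle.
This produces exponentially many tests, each sensitive to many candidates at once.
We instead divide each voter among her \emph{local} favorites along the cycle.
There are then even more tests, but each depends mostly on a few candidates.

Let $c$ be a candidate and $b=(b_1,\dots,b_\ell)$ a sequence of distinct opponents, with $\ell\ge1$ and last term $b_\ell=d$.
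It represents a potential cycle $c\blocks b_\ell\blocks\cdots\blocks b_1\blocks c$.
Give each ranking the weight
\begin{equation}\label{eq:weight}
w_{c,b}=\one_{c\succ d}\Bigl(1+\sum_{j=1}^{\ell}\one_{c\succ b_1\succ\cdots\succ b_j}\Bigr).
\end{equation}
Thus a voter who prefers $c$ to $d$ counts the length of her decreasing run $c\succ b_1\succ b_2\succ\cdots$.
Declare $c\blocks d$ when $z(w_{c,b})>0$ for every such sequence ending with~$d$.

\begin{lemma}\label{lem:run}
This is a blocking relation.
\end{lemma}

\begin{proof}
The weights are nonnegative and supported on $\mR_{c\succ d}$, which gives persistence.
The sequence $b=(d)$ has weight $2\cdot\one_{c\succ d}$, which gives the majority condition.

Suppose that $c_1\blocks\cdots\blocks c_k\blocks c_1$ is a cycle of distinct candidates.
With indices modulo $k$, let $w_i$ be the weight associated with $c_i$ and the sequence $(c_{i-1},c_{i-2},\dots,c_{i-k+1})$, whose last term is $c_{i+1}$.

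Fix a ranking.
Starting from any candidate on the cycle, move forward as long as the next candidate is preferred to the current one.
This walk stops.
By \eqref{eq:weight}, the number of starting points whose walk stops at $c_i$ is exactly~$w_i$.
Hence $\sum_iw_i$ is the constant function $k$, and $\sum_iz(w_i)=0$.
This contradicts $z(w_i)>0$ for all~$i$.
\end{proof}

We call the associated rule the \emph{Run rule}.
By symmetry, the identity $\sum_iw_i=k$ shows that each weight has mean~$1$ over all rankings.
So $c$ blocks $d$ precisely when, for every sequence ending with $d$, the average weight of the voters exceeds~$1$.

\subsection{The Run Rule: Polynomial Immunity}\label{sec:runproba}

\begin{theorem}\label{thm:run}
There is an absolute constant $C_0>0$ such that, for every $m\ge3$,
\[
\Imm_m(\Run)\ge C_0\,m^{-5}.
\]
\end{theorem}

The idea is to reveal the candidates of a sequence one at a time.
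Each new candidate offers at most $m$ choices, but its influence on the weight decreases factorially.
An advantage of order $\sqrt{\ln m}$ standard deviations for $c$ then suffices to pass all tests, and such an advantage has polynomial probability.

Fix $c$ and $b$ as above.
Write $x=t_0=U_c$, $y=U_d$, and $t_j=U_{b_j}$ for $1\le j<\ell$.
For $0\le j<\ell$, let
\[
I_j=\one_{y<x}\,\one_{t_0>t_1>\cdots>t_j},
\qquad\text{and let}\qquad
J=\one_{t_0>t_1>\cdots>t_{\ell-1}>y}.
\]
Then $w_{c,b}=\sum_{j<\ell}I_j+J$, with
\begin{equation}\label{eq:conditional}
\mean[I_j\mid x]=\frac{x^{j+1}}{j!},\qquad\mean[J\mid x]=\frac{x^\ell}{\ell!}.
\end{equation}
Define
\begin{align*}
\Delta_0&=(\one_{y<x}-x)\,e^x,\\
\Delta_j&=I_{j-1}\bigl(\one_{t_j<t_{j-1}}e^{t_j}-(e^{t_{j-1}}-1)\bigr)\qquad(1\le j<\ell),\\
R&=J-I_{\ell-1}(e^{t_{\ell-1}}-1).
\end{align*}
The function $\Delta_j$ depends only on $(c,d,b_1,\dots,b_j)$, and not on~$\ell$.

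\begin{lemma}\label{lem:decomposition}
We have $w_{c,b}=xe^x+\sum_{j<\ell}\Delta_j+R$.
The $\Delta_j$ are orthogonal to each other and to all functions of~$x$.
Moreover, $\mean\Delta_j^2\le\sigma_j^2$ and $\mean R^2\le\rho_\ell^2$, where
\begin{gather*}
\sigma_0^2=\frac12,\qquad\sigma_1^2=\frac{9-e^2}8,\qquad\sigma_2^2=\frac{9-e^2}{16},\qquad
\sigma_j^2=\frac{j+1}{(j+2)!}\quad(j\ge3),\\
\rho_1^2=\frac{e^2-7}4,\qquad\rho_\ell^2=\frac1{(\ell+1)!}\quad(\ell\ge2).
\end{gather*}
\end{lemma}

\begin{proof}
We have $xe^x+\Delta_0=I_0e^{t_0}$ and $\Delta_j=I_je^{t_j}-I_{j-1}e^{t_{j-1}}+I_{j-1}$ for $j\ge1$, so the identity follows by telescoping.
The $\Delta_j$ are martingale differences when $x,y,t_1,t_2,\dots$ are revealed in this order, which gives orthogonality.

First, $\mean\Delta_0^2=\int_0^1x(1-x)e^{2x}\,dx=1/2$.
For $j\ge1$, the conditional variance of $\Delta_j$ is $I_{j-1}V(t_{j-1})$, where
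\[
V(t)=\frac{e^{2t}-1}2-(e^t-1)^2.
\]
Direct integration gives
\[
\mean\Delta_1^2=\int_0^1t\,V(t)\,dt=\frac{9-e^2}8,\qquad
\mean\Delta_2^2=\int_0^1\frac{1-t^2}2\,V(t)\,dt=\frac{9-e^2}{16}.
\]
Since $V(0)=0$ and $V'(t)=e^t(2-e^t)\le1$, we have $V(t)\le t$.
Therefore $\mean\Delta_j^2\le\mean[I_{j-1}t_{j-1}]=\mean I_j=(j+1)/(j+2)!$, by \eqref{eq:conditional}.

For $\ell=1$, we have $R=I_0(2-e^x)$ and $\mean R^2=\int_0^1x(2-e^x)^2\,dx=(e^2-7)/4$.
For $\ell\ge2$, put $t=t_{\ell-1}$ and $\theta=e^t-1\in[0,2t]$.
Outside the event $\{t_0>\cdots>t_{\ell-1}\}$, both $R$ and $J$ vanish.
On this event, integrating $R^2$ over $y$ gives $t-2\theta t+\theta^2x\le t$, while integrating $J$ gives~$t$.
Hence $\mean R^2\le\mean J=1/(\ell+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
Let $\xi=W(\sqrt{12}\,x)$, a standard normal variable.
For a function $\varphi$, let
$W^\circ(\varphi)=W(\varphi)-\Cov(W(\varphi),\xi)\,\xi$.
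The process $W^\circ$ is independent of $\xi$, and $\Var W^\circ(\varphi)\le\mean\varphi^2$.
By Lemma~\ref{lem:decomposition}, $W^\circ(\Delta_j)=W(\Delta_j)$ and
\begin{equation}\label{eq:split}
W(w_{c,b})=\beta_\ell\,\xi+W^\circ(xe^x)+\sum_{j<\ell}W^\circ(\Delta_j)+W^\circ(R).
\end{equation}
Here $\beta_\ell=\sqrt{12}\,\Cov(w_{c,b},x)$, and \eqref{eq:conditional} yields
\begin{equation}\label{eq:beta}
\beta_\ell=\sqrt3\,\Biggl(\sum_{j=0}^{\ell-1}\frac{j+1}{j!\,(j+2)(j+3)}+\frac{\ell}{\ell!\,(\ell+1)(\ell+2)}\Biggr).
\end{equation}

\textbf{Controlling all sequences at once.}
Put $T=\sqrt{2\ln(4m)}$.
Let $G$ be the event that the following three conditions hold:
\begin{itemize}
\item[(i)] $W^\circ(xe^x)\ge0$;
\item[(ii)] $\sum_{j<i}W^\circ(\Delta_j)/\sigma_j\ge-iT$, for every $i\ge1$ and all distinct opponents $d,b_1,\dots,b_{i-1}$;
\item[(iii)] $W^\circ(R)\ge-\sqrt\ell\,\rho_\ell\,T$, for every $\ell\ge1$ and every sequence $b$ of length~$\ell$.
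\end{itemize}
The sum in (ii) has variance at most $i$, by orthogonality.
So each of the at most $m^i$ inequalities of index $i$ fails with probability at most $\frac12(4m)^{-i}$.
The same bound applies to (iii), with $\ell$ in place of~$i$.
Hence
\[
\proba(G)\ge\frac12-\sum_{i\ge1}4^{-i}=\frac16,
\]
and $G$ is independent of~$\xi$.

The sequence $(\sigma_j)$ is decreasing.
Summation by parts therefore turns (ii) into
$\sum_{j<\ell}W^\circ(\Delta_j)\ge-T\sum_{j<\ell}\sigma_j$.
By \eqref{eq:split}, on $G$ every sequence of length $\ell$ satisfies
\[
W(w_{c,b})\ge\beta_\ell\,\xi-\nu_\ell\,T,\qquad\text{where}\quad\nu_\ell=\sum_{j<\ell}\sigma_j+\sqrt\ell\,\rho_\ell.
\]

\textbf{Comparing $\beta_\ell$ and $\nu_\ell$.}
We have the following bounds.
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $\ell=1$ & $\ell=2$ & $\ell=3$ & $\ell\ge4$\\
\midrule
$\beta_\ell$ is at least & $0.577$ & $0.721$ & $0.750$ & $0.754$\\
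$\nu_\ell$ is at most & $1.020$ & $1.734$ & $1.827$ & $1.839$\\
\bottomrule
\end{tabular}
\end{center}
For $\ell\le4$, these are direct evaluations.
For $\ell\ge5$, the terms $j\le4$ of \eqref{eq:beta} already contribute more than $0.754$.
For $\ell\ge4$, we have $\sqrt\ell\,\rho_\ell=\sigma_{\ell-1}$ and $\sigma_\ell^2/\sigma_{\ell-1}^2\le5/24<1/4$, so $\nu_{\ell+1}-\nu_\ell=2\sigma_\ell-\sigma_{\ell-1}<0$.
In all cases, $\nu_\ell\le2.44\,\beta_\ell$.

It follows that $c$ blocks every opponent on $G\cap\{\xi>2.44\,T\}$.
By Lemmas~\ref{lem:blocking} and~\ref{lem:run},
\[
\Imm_m(\Run)\ge\frac m6\,\proba(\xi>2.44\,T)\ge\frac{m\,(4m)^{-2.44^2}}{88\,T}.
\]
Since $2.44^2<6$, this is at least $C_0m^{-5}$.
\end{proof}

\subsection{Optimal Limit Immunity under the Majority Criterion}\label{sec:optimal}

Let $\Imm_m^{\mathrm{maj}}$ be the supremum of $\Imm_m(f)$ over admissible rules satisfying the majority criterion.
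This class contains IRV and all the rules constructed above.

\begin{corollary}\label{cor:main}
For every $m\ge3$, we have $\Imm_m^{\mathrm{maj}}>\Imm_m(\IRV)$ and
\[
C_0\,m^{-5}\le\Imm_m^{\mathrm{maj}}\le\frac{\sqrt{8\pi\ln(m+1)}}{m+1}.
\]
In particular, IRV never attains the optimum of Kim and Roush, and its limit immunity falls short of that optimum by a factor $e^{\Theta(m)}$.
\end{corollary}

\begin{proof}
Given Theorems~\ref{thm:four}--\ref{thm:run}, only the upper bound remains to be proved.
Pairwise ties have vanishing probability.
In a profile with no tie and no Condorcet winner, a strict majority prefers some candidate $d$ to the winner.
These voters can elect $d$ by ranking it first.
So the limit immunity is at most the limit probability that a Condorcet winner exists.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
By May's formula \cite{may} (see also \cite[Theorem~5]{caizergues}) and an integration by parts, this probability equals
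\[
\frac m{\sqrt\pi}\int_{\mathbb R}e^{-u^2}\Phi(u)^{m-1}\,du
=2\sqrt\pi\int_{\mathbb R}u\,\phi(u)\,\Phi(u)^m\,du
=\frac{2\sqrt\pi}{m+1}\,\mean M,
\]
where $M$ is the maximum of $m+1$ independent standard normal variables.
The claim follows from $\mean M\le\sqrt{2\ln(m+1)}$.
\end{proof}

\section{Future Work}\label{sec:future}

The main remaining problem is the exact optimum, which is unknown even for three candidates.
For large $m$, one would like to close the gap between the exponents $1$ and $5$ in Corollary~\ref{cor:main}, and to decide whether dropping the majority criterion allows a limit immunity bounded away from zero.
It would also be useful to know whether polynomial immunity can be achieved by a rule that is simple to explain and fast to compute, and how such a rule compares with IRV on real preference data.

\end{document}
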